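\documentclass[fleqn]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\nats}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\nfa}{\mathcal{N}}
\newcommand{\tm}{\mathcal{M}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\delaygame}[1]{\Gamma\!_{f}(#1)}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\Tall}{\mathfrak{T}}
\newcommand{\Tinf}{\mathfrak{T}_\infty}
\newcommand{\Tcon}{\mathfrak{T}_{\mathrm{con}}}
\newcommand{\Fam}{\mathfrak{X}}
\newcommand{\clo}[2]{\langle #1\rangle_{#2}}
\newcommand{\exptime}{\textup{\textsc{Exptime}}}
\newcommand{\twoexptime}{\textup{\textsc{2Exptime}}}

\title{Solving WMSO$+$U Delay Games\\ with Arbitrary Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

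\maketitle

\begin{abstract}
\noindent In a delay game, one player sees some of her opponent's moves in advance. For winning conditions in weak monadic second order logic with the unbounding quantifier, given by max-automata, Zimmermann showed how to decide whether she wins with bounded lookahead. He also showed that she may need unbounded lookahead, and left the general problem open.

We prove that the general problem is decidable and \twoexptime-complete. The problem for bounded lookahead has the same complexity, and the one without lookahead is \exptime-complete. The winner is also decidable for every fixed computable delay function. Finally, we determine how much lookahead is needed: if it grows without bound, then an exponential initial lookahead suffices, whereas a constant lookahead may have to be doubly-exponential.
\end{abstract}


\section{Introduction}
\label{sec_intro}

A controller that runs forever against an adversarial environment is naturally modeled as a strategy in a two-player game. For $\omega$-regular specifications, B\"uchi and Landweber~\cite{BL69} showed how to decide whether a correct controller exists. This paper concerns the combination of two extensions of their setting: the controller may see inputs in advance, and the specification may require certain quantities to be bounded or unbounded.

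\paragraph{Delay Games.}
In a delay game, Player~$I$ produces an input word and Player~$O$ produces an output word. A delay function prescribes how far the input is ahead of the output at each moment. Player~$O$ wins for some delay function exactly if the winning condition, viewed as a relation, is uniformized by a continuous function. Bounded lookahead corresponds to Lipschitz-continuous functions.

For $\omega$-regular conditions, the case of bounded lookahead was solved by Hosch and Landweber~\cite{HL72}. The general case was solved by Holtmann, Kaiser, and Thomas~\cite{HKT12}, who showed that the two cases coincide. Klein and Zimmermann~\cite{KZ16} proved that for deterministic parity automata the problem is \exptime-complete and exponential lookahead is necessary and sufficient. Both bounds increase for more succinct formalisms~\cite{KZ16b,WZ22}, and context-free conditions make the problem undecidable~\cite{FLZ11}.

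\paragraph{WMSO$+$U.}
The unbounding quantifier~U states that a formula holds for arbitrarily large finite sets. Adding it to monadic second order logic over infinite words leads to undecidability~\cite{BPT16}. The weak variant WMSO$+$U is decidable: Boja\'nczyk~\cite{Boj11} translated it into max-automata, which are deterministic automata whose acceptance depends on which of their counters remain bounded. Their languages are called max-regular. Delay-free games with such conditions are decidable by a reduction to a logic on infinite trees~\cite{Boj14}.

Zimmermann~\cite{Zim15} proved that it is decidable whether Player~$O$ wins a max-regular delay game with constant lookahead, and that doubly-exponential lookahead suffices in this case. He also gave a game that she wins only with unbounded lookahead, so his algorithm does not solve the general problem. Later, he showed that if she wins at all, then she wins with every unbounded lookahead that is doubly-exponential at the start~\cite{Zim15b,Zim16}. These papers leave open whether the general problem is decidable. The complexity of the constant and of the delay-free case, and the tightness of the bound on the constant lookahead, are posed as further questions in~\cite{Zim15}. We are not aware of a later solution to any of them.

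\paragraph{Our Contribution.}
We answer all of these questions. Let $n$ be the number of states and $k$ the number of counters of the max-automaton.
\begin{itemize}
\item It is decidable whether Player~$O$ wins for some delay function. This problem and the one for constant lookahead are \twoexptime-complete, and \exptime-complete for every fixed~$k\ge 1$. Delay-free games are \exptime-complete (Theorems~\ref{thm_main} and~\ref{thm_lower}).
\item If Player~$O$ wins at all, then she wins with every unbounded lookahead that is initially at least $2^{n^2+1}$. This is exponentially smaller than the previous bound and independent of~$k$. Moreover, the winner is decidable for every fixed computable delay function (Theorem~\ref{thm_lookahead}).
\item A constant lookahead may have to be doubly-exponential, even if $n=1$ (Theorem~\ref{thm_lower}).
\end{itemize}

As in~\cite{HKT12,KZ16,Zim15}, the players of our delay-free game pick abstractions of blocks of letters. The abstraction of~\cite{Zim15} is correct only for blocks of bounded length, while the one of~\cite{Zim15b} becomes ever more precise and yields an infinite game. We use a finite abstraction that compares counter values with $k$ thresholds, and we show that a single computable family of abstract blocks works for all values of the thresholds. Hence, the thresholds do not occur in the delay-free game. They are chosen, and raised during the play, only when a strategy is translated back to the delay game.

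Several of our tools are adapted from earlier work. Stabilization of matrices and its analysis by factorization forests are due to Leung~\cite{Leu91} and Simon~\cite{Sim90,Sim94}. Our trees and our treatment of sets of matrices follow Colcombet's computations and projection constructions for stabilization monoids~\cite{Col13}; several orders of magnitude over finite words appear in his magnitude monadic logic~\cite{Col13b}. Replacing boundedness by an $\omega$-regular condition and pumping a finite-state strategy is a technique used in~\cite{KPV09,FZ14,Boj15}. The way our players order the counters is inspired by Zielonka's analysis of Muller games~\cite{Zie98}.


\section{Definitions}
\label{sec_defs}

Positions in words are numbered from $0$, and $w(i)$ is the letter of $w$ at position~$i$. For words $\alpha$ and $\beta$ of equal length, $\binom{\alpha}{\beta}$ is the corresponding word of pairs. An element~$e$ of a semigroup is idempotent if $ee=e$.

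\paragraph{Automata.}
A max-automaton $\aut=(Q,C,\Sigma,q_I,\delta,\ell,\phi)$ has a finite set~$Q$ of states, a finite non-empty set~$C$ of counters, an alphabet~$\Sigma$, an initial state~$q_I$, and a transition function $\delta\colon Q\times\Sigma\to Q$. The labeling~$\ell$ assigns to each transition a finite sequence of operations of the forms
\[ c:=c+1, \qquad c:=0, \qquad c:=\max(c',c'') \qquad (c,c',c''\in C), \]
and $\phi$ is a boolean formula over~$C$. We write $B\models\phi$ if $\phi$ holds when exactly the counters in $B\subseteq C$ are true. The size $|\aut|$ is the length of a description of $\aut$.

Along a run, the counters start at $0$, are updated according to the labels, and are inspected after each transition. An infinite run is accepting if the set~$B$ of counters whose inspected values are bounded satisfies $B\models\phi$. This set does not depend on the initial values, so it is not affected by removing a prefix of the run. The language $L(\aut)$ consists of the infinite words whose run from $q_I$ is accepting. Finite runs are non-empty and may start in any state.

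\paragraph{Games with Delay.}
Let $f\colon\nats\to\nats\setminus\set{0}$ be a function, called a delay function, and let $L\subseteq(\SigmaI\times\SigmaO)^\omega$. In round $i=0,1,2,\ldots$ of the game $\delaygame{L}$, Player~$I$ (he) appends $f(i)$ letters to a word~$\alpha$ over $\SigmaI$, and then Player~$O$ (she) picks $\beta(i)\in\SigmaO$. She wins the play if $\binom{\alpha}{\beta}\in L$, and he wins otherwise. A strategy determines a player's moves from the preceding moves. A player wins the game if some strategy guarantees that this player wins the play.

Put $F(i)=f(0)+\cdots+f(i)$. The lookahead in round~$i$ is $\lambda(i)=F(i)-i$; it is non-decreasing in~$i$. We call $f$ constant if $f(i)=1$ for all $i>0$, bounded if $f(i)=1$ for almost all~$i$, and unbounded otherwise. In the last case, $\lambda(i)$ tends to infinity. The game is delay-free if $f(i)=1$ for all~$i$.

A winning strategy for Player~$O$ induces a continuous map $\alpha\mapsto\beta$ with $\binom{\alpha}{\beta}\in L$ for all~$\alpha$. Conversely, such a map is uniformly continuous by compactness, so it yields a winning strategy for some~$f$.


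\section{A Finite Abstraction for Max-Automata}
\label{sec_abs}

Fix a max-automaton~$\aut$ over $\SigmaI\times\SigmaO$ with $n$ states and $k$ counters. We first abstract runs by profiles, and then input words by sets of profiles. The goal of this section is Lemma~\ref{lem_summaries}.

\paragraph{Matrices.}
We add a counter~$z$ that is never changed and write $c:=0$ as $c:=\max(z,z)$. For every $c\in C$, we also add a counter~$\hat c$ and append $\hat c:=\max(\hat c,c)$ to every label. Thus, $\hat c$ is non-decreasing, and it is bounded if and only if $c$ is. Let $K$ be the resulting set of $2k+1$ counters; $C$ still denotes the original ones.

Every operation turns a valuation $\nu\colon K\to\nats$ into the valuation
\[ y\mapsto\max\nolimits_{x\in K}\,(\nu(x)+M[x,y]) \]
for a $K\times K$ matrix~$M$ over $\nats\cup\set{-\infty}$. The effect of a finite run~$\rho$ is given in the same way by the max-plus product $M(\rho)$ of the matrices of its operations. Note that $M(\rho)[\hat c,\hat c]=0$. Let $\kappa\ge 3$ be the maximum of $|K|$ and all entries of the matrices of single transitions.

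An \emph{abstract matrix} is a $K\times K$ matrix over $\bot<0<1<\infty$. These four values form a semiring: the sum is the maximum, and the product is $\bot$ if a factor is $\bot$ and the maximum otherwise.

A \emph{stabilization} on a semigroup is a map $e\mapsto e^\sharp$ on its idempotents such that
\begin{equation}
\label{eq_stab}
e^\sharp e^\sharp=e\,e^\sharp=e^\sharp e=e^\sharp .
\end{equation}
Let $e$ be an idempotent abstract matrix. A pair $(x,y)$ is \emph{pumpable} via $w\in K$ if $e[x,w]\ne\bot$, $e[w,w]\ge 1$, and $e[w,y]\neq\bot$. We obtain $e^\sharp$ from $e$ by setting the entries of all pumpable pairs to~$\infty$.

This is a stabilization. Indeed, if $e[x,x']\ne\bot\ne e[x',y]$ and one of $(x,x')$ and $(x',y)$ is pumpable, then so is $(x,y)$. This gives $e^\sharp e^\sharp\le e^\sharp$ entrywise. If $(x,y)$ is pumpable via~$w$, then so are $(x,w)$ and $(w,y)$. Together with $e\le e^\sharp$, this gives $e^\sharp\le e\,e^\sharp\le e^\sharp e^\sharp$ and $e^\sharp\le e^\sharp e\le e^\sharp e^\sharp$.

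\paragraph{Profiles.}
A \emph{profile} is a tuple $\tau=(p,a_1,\ldots,a_k,q)$ with a source $p\in Q$, a target $q\in Q$, and one abstract matrix $a_j$ for each \emph{level}~$j$. The product $\tau\tau'$ is defined if the target of $\tau$ is the source of~$\tau'$. It has the source of~$\tau$ and the target of~$\tau'$, and the matrices are multiplied level by level. With a zero standing for undefined products, the profiles form a finite semigroup. For an idempotent profile~$e$ and $0\le i\le k$, let $e^{\sharp i}$ be obtained by applying $\sharp$ on the levels $1,\ldots,i$; the zero is mapped to itself. Each $\sharp i$ is a stabilization, and $\sharp 0$ is the identity.

A \emph{scale} is a tuple $N=(N_1,\ldots,N_k)$ of integers with $\kappa\le N_1\le\cdots\le N_k$. We put $N_0=1$ and $N_{k+1}=\infty$. Let $r\ge 1$ be an integer. The profile $(p,a_1,\ldots,a_k,q)$ \emph{$(N,r)$-describes} a finite run~$\rho$ if $\rho$ leads from $p$ to $q$ and, for all $j$, $x$, and~$y$,
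\[
\begin{array}{l@{\qquad}l}
M(\rho)[x,y]=-\infty & \text{if } a_j[x,y]=\bot,\\
M(\rho)[x,y]=0 & \text{if } a_j[x,y]=0,\\
1\le M(\rho)[x,y]\le N_j^r & \text{if } a_j[x,y]=1,\\
M(\rho)[x,y]\ge N_j & \text{if } a_j[x,y]=\infty.
\end{array}
\]
A value between $N_j$ and $N_j^r$ may be described by either $1$ or~$\infty$. Increasing $r$ weakens the requirement, a fact we use without further mention.

\begin{lemma}
\label{lem_product}
Let $b\ge1$, let $\tau_t$ $(N,r)$-describe $\rho_t$ for $1\le t\le m$, and assume that $\tau_1\cdots\tau_m$ is defined. Put $\rho=\rho_1\cdots\rho_m$.
\begin{enumerate}
\item\label{it_short} If $m\le N_1^b$, then $\tau_1\cdots\tau_m$ $(N,r+b)$-describes $\rho$.
\item\label{it_long} If all $\tau_t$ equal the same idempotent~$e$ and $N_i^2\le m\le N_{i+1}^b$, where $0\le i\le k$, then $e^{\sharp i}$ $(N,r+b)$-describes $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
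Fix a level~$j$. The entry $M(\rho)[x,y]$ is the maximal weight $\sum_t M(\rho_t)[x_{t-1},x_t]$ of a sequence $x=x_0,x_1,\ldots,x_m=y$. The corresponding entry of $\tau_1\cdots\tau_m$ is a maximum over the same sequences. Hence, the requirements for the entries $\bot$, $0$, and $\infty$ of the product are met, and an entry~$1$ implies $1\le M(\rho)[x,y]\le mN_j^r$. This settles every level with $m\le N_j^b$. It proves the first claim, and the second one for $j>i$.

Now let $j\le i$ and let $a$ be the matrix of $e$ on level~$j$. If $(x,y)$ is pumpable via~$w$, then the sequence $x,w,\ldots,w,y$ has weight at least $m-2\ge N_j^2-2\ge N_j$. It remains to consider a pair with $a[x,y]=1$ that is not pumpable. As $a^m=a$, a sequence of finite weight from $x$ to $y$ uses only entries $0$ and $1$ of~$a$. If two of its steps with entry~$1$ started in the same counter~$w$, then $(x,y)$ would be pumpable via~$w$. So its weight is at most $|K|N_j^r\le N_j^{r+1}$.
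\qed
\end{proof}

\paragraph{Factorization Trees.}
Let $S$ be a finite semigroup with stabilizations $\sharp0,\ldots,\sharp k$, where $\sharp 0$ is the identity, and let $g$ map the positive integers to $\set{0,\ldots,k}$. A \emph{$g$-tree} for a non-empty word over $S$ is an ordered $S$-labeled tree whose leaves spell the word and in which every inner node either
\begin{itemize}
\item has two children and is labeled by the product of their labels, or
\item has $d\ge 3$ children, all labeled by the same idempotent~$e$, and is labeled by~$e^{\sharp g(d)}$.
\end{itemize}
A single leaf has height~$0$. Simon's factorization forest theorem~\cite{Sim90} states that, for $g\equiv 0$, every non-empty word has a $g$-tree of height at most $9|S|$. The following extension is a variant of the existence of computations in~\cite{Col13}.

\begin{lemma}
\label{lem_trees}
For every $g$, every non-empty word over $S$ has a $g$-tree of height at most $|S|(18|S|+1)$.
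\end{lemma}

\begin{proof}
Let $h=9|S|$, let $S^1$ be $S$ with an identity adjoined, and consider the ideals $Z_i=\set{s\in S\mid |S^1sS^1|\le i}$. We have $Z_0=\emptyset$ and $Z_{|S|}=S$.

First, if $e\in Z_i$ is idempotent and $e^\sharp\ne e$ for a stabilization~$\sharp$, then $e^\sharp\in Z_{i-1}$. Otherwise, by~(\ref{eq_stab}), $e$ and $e^\sharp$ generate the same ideal, so $e=xe^\sharp y=xe(e^\sharp y)$ for some $x,y\in S^1$. Then $e=x^me(e^\sharp y)^m$ for all $m\ge1$. Choosing $m$ such that $(e^\sharp y)^m$ is idempotent gives $e=e(e^\sharp y)^m=(e^\sharp y)^m$. Hence $e=e^\sharp e=e^\sharp$, a contradiction.

Next, we claim that a non-empty word over $Z_i$ has a $g$-tree of height at most~$h$, or has a non-empty prefix with a $g$-tree of height at most $2h$ whose root label is in~$Z_{i-1}$. Take the tree given by Simon's theorem. Call a node wrong if it has $d\ge3$ children labeled by~$e$ and $e^{\sharp g(d)}\ne e$. If no node is wrong, we have a $g$-tree. Otherwise, let $v$ be the first wrong node in post-order. Correcting its label turns its subtree into a $g$-tree with root label in~$Z_{i-1}$.

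For each proper ancestor of~$v$, consider the subtrees of its children to the left of the branch to~$v$. They contain no wrong node, and if there are at least three of them, then their roots carry the same idempotent. So, if there are any, they can be combined into one $g$-tree of height at most~$h$. Joining these at most $h$ trees and the subtree of $v$ by binary nodes proves the claim, as $Z_{i-1}$ is an ideal.

Finally, we show by induction on $i$ that words over $Z_i$ have $g$-trees of height at most $i(2h+1)$. For $i=0$ there is nothing to show. For $i>0$, repeated use of the claim splits the word into factors having $g$-trees of height at most $2h$ with root labels in $Z_{i-1}$, possibly followed by one factor having a $g$-tree of height at most~$h$. Apply the induction hypothesis to the word of root labels of the former factors (if there are any), substitute their trees for the leaves, and attach the last factor by a binary node.
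\qed
\end{proof}

\paragraph{Summaries.}
A \emph{run over} $u\in\SigmaI^+$ is a run on $\binom{u}{v}$ for some $v\in\SigmaO^{|u|}$, from any state. A set~$T$ of profiles \emph{$(N,r)$-summarizes} $u$ if every run over $u$ is $(N,r)$-described by a member of~$T$, and every member of $T$ $(N,r)$-describes a run over~$u$.

For $a\in\SigmaI$, let $T(a)$ be the set of profiles obtained from the transitions with input~$a$ by replacing, on every level, $-\infty$ by $\bot$ and positive entries by~$1$. It $(N,1)$-summarizes $a$ for every scale~$N$. The sets of profiles form a finite semigroup, where $TT'$ is the set of all defined products $\tau\tau'$ with $\tau\in T$ and $\tau'\in T'$. By Lemma~\ref{lem_product}.\ref{it_short}, if $T$ and $T'$ $(N,r)$-summarize $u$ and $u'$, then $TT'$ $(N,r+1)$-summarizes~$uu'$.

Let $E$ be a set of profiles with $EE=E$, and let $1\le i\le k$. Let $\clo{E}{i}$ be the closure of $E$ under defined products and under applying $\sharp1,\ldots,\sharp i$ to idempotents. We put $E^{\sharp0}=E$ and
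\[ E^{\sharp i}=\set{\sigma\,e^{\sharp i}\sigma'\mid \sigma,e,\sigma'\in\clo{E}{i},\ ee=e,\text{ and the product is defined}}. \]
This is again a stabilization. The set $E^{\sharp i}$ is contained in $\clo{E}{i}$ and is closed under multiplication with elements of $\clo{E}{i}$, so it contains the three products in~(\ref{eq_stab}). Conversely, $E^{\sharp i}\subseteq E^{\sharp i}E^{\sharp i}$ because $e^{\sharp i}=(e^{\sharp i})^4$. An induction using $E=EE$ and $e^{\sharp j}=e\,e^{\sharp j}$ shows $\clo{E}{i}\subseteq E\clo{E}{i}$. Hence $E^{\sharp i}\subseteq EE^{\sharp i}$, and symmetrically $E^{\sharp i}\subseteq E^{\sharp i}E$.

\begin{lemma}
\label{lem_iterate}
There are constants $b,s\ge2$, computable from~$\aut$, with the following property. Let $E$ be idempotent and $(N,r)$-summarize each of the words $u_1,\ldots,u_d$. If $0\le i\le k$ and $N_i^b\le d\le N_{i+1}^b$, then $E^{\sharp i}$ $(N,r+s)$-summarizes $u_1\cdots u_d$.
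\end{lemma}

\begin{proof}
We will have $s\ge b$, so the case $i=0$ follows from $E^d=E$ and Lemma~\ref{lem_product}.\ref{it_short}. Let $i\ge1$.

Say that a sequence $\tau_1,\ldots,\tau_m$ of profiles \emph{yields $\tau$ with loss $l$} if its product is defined and has the same source and target as~$\tau$, and if, for every $r'$, the profile $\tau$ $(N,r'+l)$-describes $\rho_1\cdots\rho_m$ whenever each $\tau_t$ $(N,r')$-describes~$\rho_t$. Every profile yields itself with loss~$0$, and Lemma~\ref{lem_product} gives two rules.
\begin{description}
\item[(Y1)] If two sequences yield $\sigma$ and $\tau$ with loss~$l$ and $\sigma\tau$ is defined, then their concatenation yields $\sigma\tau$ with loss $l+1$.
\item[(Y2)] If $m$ sequences each yield the idempotent $e$ with loss~$l$ and $N_j^2\le m\le N_{j+1}^{b'}$, where $b'\ge 1$, then their concatenation yields $e^{\sharp j}$ with loss $l+b'$.
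\end{description}
It suffices to prove the following two statements.
\begin{description}
\item[(a)] Every $\tau\in E^{\sharp i}$ is yielded with loss $s$ by a sequence of length $d$ over~$E$.
\item[(b)] Every sequence of length $d$ over $E$ whose product is defined yields some $\tau\in E^{\sharp i}$ with loss~$s$.
\end{description}
Indeed, for the sequence in~(a) we can choose a run over each $u_t$ that is described by the $t$-th profile, and these runs fit together. Conversely, a run over $u_1\cdots u_d$ splits into runs over the~$u_t$, and (b) applies to profiles from $E$ describing them.

To choose the constants, we first show: for each $\sigma\in\clo{E}{i}$ there is an $\eta$, independent of~$N$, such that $\sigma$ is yielded with loss $\eta$ by two sequences over $E$ of lengths $L_\sigma$ and $L_\sigma+1$, for some $1\le L_\sigma\le N_i^\eta$. We call them the short and the long sequence for~$\sigma$. We use induction on the generation of~$\sigma$.
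\begin{itemize}
\item For $\sigma\in E=EE$, take $L_\sigma=\eta=1$.
\item For a product, concatenate the short sequence for the first factor with either sequence for the second one. By (Y1), it suffices to increase the larger of the two constants by~$1$.
\item For $e^{\sharp j}$ with $1\le j\le i$, concatenate $N_j^2$ sequences for~$e$, of which none or one is long. By (Y2) with $b'=2$, it suffices to increase $\eta$ by~$2$.
\end{itemize}
Fix one $\eta$ that works for the finitely many $E$, $i$, and~$\sigma$. Let $H$ be the bound of Lemma~\ref{lem_trees} for the semigroup of profiles. Put $b=\max(2\eta+3,2H+1)$ and $s=\max(\eta+b+2,bH)$.

For (a), let $\tau=\sigma e^{\sharp i}\sigma'$ and write $d-L_\sigma-L_{\sigma'}=mL_e+m'$ with $0\le m'<L_e$. From $d\ge N_i^{2\eta+3}$ we get $m\ge N_i^{\eta+3}-2\ge N_i^{\eta+2}$. Hence, $m\ge m'$ and $N_i^2\le m\le d\le N_{i+1}^b$. Concatenate the short sequence for~$\sigma$, then $m'$ long and $m-m'$ short sequences for~$e$, and then the short sequence for~$\sigma'$. The result has length~$d$. By (Y2) and (Y1), it yields $\tau$ with loss $\eta+b+2$.

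For (b), let $g(m)$ be the largest $j\le i$ with $N_j^2\le m$, and take a $g$-tree of height at most $H$ for the sequence. Stabilization preserves sources and targets, so no label is zero and all labels are in $\clo{E}{i}$. A node with $m\ge3$ children satisfies $N_{g(m)}^2\le m\le N_{g(m)+1}^b$; for $g(m)=i$ this uses $m\le d$. By (Y1) and (Y2), the sequence yields the root label with loss~$bH$.

As $d>(N_i^2)^H$, some node has more than $N_i^2$ children. Its label has the form $e^{\sharp i}=e\,e^{\sharp i}e\in E^{\sharp i}$. By~(\ref{eq_stab}), the label of a parent is a product of the label of any given child with an element of $\clo{E}{i}$. So the root label is in $E^{\sharp i}$, too.
\qed
\end{proof}

Let $\Tall$ be the closure of $\set{T(a)\mid a\in\SigmaI}$ under products and under applying $\sharp1,\ldots,\sharp k$ to idempotents. The moves of Player~$I$ will be taken from the ideal
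\[ \Tinf=\set{T\,E^{\sharp k}\,T'\mid T,E,T'\in\Tall \text{ and } EE=E}. \]
The point of the next lemma is that neither $\Tinf$ nor $r$ depends on the scale.

\begin{lemma}
\label{lem_summaries}
There is an $r$, computable from~$\aut$, such that for every scale~$N$:
\begin{enumerate}
\item\label{it_complete} Every $u\in\SigmaI^+$ with $|u|\ge N_k^r$ is $(N,r)$-summarized by some $T\in\Tinf$.
\item\label{it_sound} Every $T\in\Tinf$ $(N,r)$-summarizes arbitrarily long words.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ and $s$ be as in Lemma~\ref{lem_iterate}. We show that each claim holds for all $r$ above a computable bound.

\ref{it_complete}. Let $g(d)$ be the largest $i\le k$ with $N_i^b\le d$, and let $H$ be the bound of Lemma~\ref{lem_trees} for~$\Tall$. Take a $g$-tree of height at most $H$ for the sequence $T(u(0)),\ldots,T(u(|u|-1))$. By induction on the height, using Lemma~\ref{lem_iterate} at nodes with at least three children, its root label $(N,1+sH)$-summarizes~$u$. If $|u|\ge N_k^{bH+1}$, then some node has more than $N_k^b$ children, so its label has the form $E^{\sharp k}=EE^{\sharp k}E\in\Tinf$. Since $\Tinf$ is an ideal, (\ref{eq_stab}) shows that the labels of all its ancestors are in~$\Tinf$.

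\ref{it_sound}. For each $T\in\Tall$ there is an $r_T$ such that, for every~$N$, the set $T$ $(N,r_T)$-summarizes some word~$u_T$. This follows by induction on the generation of~$T$: use $a$ for $T(a)$, the concatenation for a product, and $N_i^b$ copies of $u_E$ for~$E^{\sharp i}$. Now, $TE^{\sharp k}T'$ $(N,r)$-summarizes $u_T(u_E)^du_{T'}$ for all $d\ge N_k^b$, provided $r\ge\max(r_T,r_E,r_{T'})+s+2$.
\qed
\end{proof}

For constant lookahead, no stabilization is needed. For $u\in\SigmaI^+$, put $T(u)=T(u(0))\cdots T(u(|u|-1))$. Let $\Tcon$ be the family of those sets that are equal to $T(u)$ for infinitely many~$u$.

\begin{lemma}
\label{lem_constant}
The set $T(u)$ $(N,|u|+1)$-summarizes $u$ for every scale~$N$. If $|u|>|\Tall|$, then $T(u)\in\Tcon$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem_product}.\ref{it_short} with $b=|u|$. If $|u|>|\Tall|$, then two non-empty prefixes of $u$ have the same image, and the infix between them can be repeated.
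\qed
\end{proof}


\section{Reducing Arbitrary Delay to a Finite Game}
\label{sec_main}

This section is devoted to the proof of our main result.

\begin{theorem}
\label{thm_main}
Given a max-automaton~$\aut$ with $n$ states and $k$ counters, both of the following questions can be decided in time $2^{n^2\cdot 2^{O(k^3)}}\cdot|\aut|^{O(1)}$.
\begin{enumerate}
\item Does Player~$O$ win $\delaygame{L(\aut)}$ for some delay function~$f$?
\item Does she win it for some constant delay function~$f$?
\end{enumerate}
The winner of the delay-free game can be determined in time $(2^k|\aut|)^{k^{O(1)}}$.
\end{theorem}

For $\Fam\in\set{\Tinf,\Tcon}$, we define a game $\game(\Fam)$. At the beginning, Player~$I$ picks $T_0\in\Fam$, and we put $q_0=q_I$. Then, round $t=0,1,2,\ldots$ has three phases.
\begin{enumerate}
\item Player~$I$ picks $T_{t+1}\in\Fam$.
\item Player~$O$ picks a profile $\tau_t=(q_t,a_{t,1},\ldots,a_{t,k},q_{t+1})\in T_t$ with source~$q_t$.
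\item For $j=1,\ldots,k$, the \emph{owner} of level~$j$ picks a counter $c_{t,j}\in C\setminus\set{c_{t,1},\ldots,c_{t,j-1}}$ and a set $X_{t,j}\subseteq K$. The owner is Player~$I$ if $\set{c_{t,1},\ldots,c_{t,j-1}}\models\phi$, and Player~$O$ otherwise.
\end{enumerate}
Player~$O$ can always move, because $T_t$ summarizes some word. For the delay-free case, we use a variant~$\game_0$. It has no initial move, and in the first phase of round~$t$, Player~$I$ picks $T_t\in\set{T(a)\mid a\in\SigmaI}$.

Intuitively, picking a counter is a claim that it is bounded. The player who would lose if there were no further bounded counter has to name the next one. With $X_{t,j}$, the owner concedes that the counters in this set currently have large values.

Fix a play. A \emph{$j$-path} is a finite or infinite sequence $x_{t'},x_{t'+1},\ldots$ over~$K$, starting at any time~$t'$, such that $a_{t,j}[x_t,x_{t+1}]\ne\bot$ for each of its steps~$t$. Step~$t$ is \emph{positive} if this entry is $1$ or~$\infty$. It is \emph{flagged} if the entry is $\infty$ or $x_{t+1}\in X_{t,j}$. Level~$j$ is \emph{settled} if there are $c_j\in C$ and $t_0,B\in\nats$ such that
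\begin{description}
\item[(S1)] $c_{t,j}=c_j$ for all $t\ge t_0$,
\item[(S2)] no $j$-path that ends in $\hat c_j$ has a flagged step $t\ge t_0$, and
\item[(S3)] every $j$-path without flagged steps has at most $B$ positive steps.
\end{description}
Let $m\in\set{0,\ldots,k}$ be maximal such that the levels $1,\ldots,m$ are settled. The \emph{verdict} of the play is the set $\set{c_1,\ldots,c_m}$. Player~$O$ wins the play if the verdict satisfies~$\phi$, and Player~$I$ wins otherwise.

\begin{lemma}
\label{lem_solve}
One of the players has a finite-state winning strategy in $\game(\Fam)$. Given $\Fam$, the winner and such a strategy can be computed in time $(2^kn|\Fam|)^{k^{O(1)}}\cdot|\aut|^{O(1)}$. The same holds for $\game_0$, with $|\SigmaI|$ in place of~$|\Fam|$.
\end{lemma}

\begin{proof}
Call level $j$ \emph{weakly settled} if it satisfies (S1), (S2), and
\begin{description}
\item[(S3$'$)] no infinite $j$-path without flagged steps has infinitely many positive steps.
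\end{description}
A settled level is weakly settled. Define the weak verdict and the weak game by using weakly settled levels instead of settled ones.

The weak game is $\omega$-regular. For each $j$ and~$c$, a nondeterministic B\"uchi automaton with $O(k)$ states, reading one round per letter, checks that level~$j$ is \emph{not} weakly settled with $c_j=c$. It guesses infinitely many $t$ with $c_{t,j}\ne c$, or infinitely many $j$-paths in disjoint time intervals that begin with a flagged step and end in~$\hat c$, or a path violating~(S3$'$).

Each of these $k^2$ automata has an equivalent deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities~\cite{Pit07}. In their product, the weak verdict depends only on which of the $O(k^3)$ pairs of an automaton and a priority occur infinitely often. A latest appearance record over these pairs gives a deterministic parity automaton with $2^{k^{O(1)}}$ states and $O(k^3)$ priorities for the weak winning condition. The arena has $|\Fam|^2n^22^{O(k^3)}$ vertices. Parity games are positionally determined and can be solved in time $V^{O(p)}$ for $V$ vertices and $p$ priorities (see~\cite{GTW02} for these standard facts). Thus, within the claimed time, we find the winner of the weak game and a finite-state winning strategy.

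We show that this strategy also wins the original game. Let $\pi$ be a play consistent with it, with verdict $\set{c_1,\ldots,c_m}$. It suffices to find a consistent play that has this set as its weak verdict. If $m=k$, or if level $m+1$ is not weakly settled, then $\pi$ is such a play. Otherwise, $\pi$ has $(m+1)$-paths without flagged steps that have arbitrarily many positive steps.

Fix $t_0$ and $B$ that witness (S1)--(S3) in $\pi$ for all levels $j\le m$. For these fixed $t_0$, $B$, and $c_1,\ldots,c_m$, every violation of the conditions shows in a finite prefix, and the violating prefixes form a regular language. Let $\mathcal D$ be a deterministic finite automaton recognizing it.

On an $(m+1)$-path without flagged steps and with sufficiently many positive steps, there are positive steps $t<t'$ such that $x_t=x_{t'}$ and such that the vertex of the arena, the memory state of the strategy, and the state of $\mathcal D$ agree at the beginning of rounds $t$ and~$t'$. Follow $\pi$ up to round~$t$ and then repeat the rounds $t,\ldots,t'-1$ forever. The resulting play is consistent with the strategy. None of its prefixes is accepted by~$\mathcal D$, so its levels $1,\ldots,m$ are settled with the counters $c_1,\ldots,c_m$. Its level $m+1$ violates~(S3$'$). Hence, its weak verdict is $\set{c_1,\ldots,c_m}$.
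\qed
\end{proof}

Next, we relate plays to runs of~$\aut$. For this, we derive a sequence of scales from a play. Let $\mu_j(t)$ be the latest time of a flagged step on any $j$-path that ends in $x_{t+1}=\hat c_{t,j}$. Put $\mu_j(t)=0$ if there is no such step or if $t<0$. Given \emph{caps} $\gamma_t\in\nats\cup\set{\infty}$ with $\gamma_t\ge\kappa$ and $\lim_t\gamma_t=\infty$, define the scale $N(t)$ by
\begin{equation}
\label{eq_scale}
N_j(t)=\min\bigl(\gamma_t,\ \kappa+\mu_1(t-2)+\cdots+\mu_j(t-2)\bigr).
\end{equation}
Note that $N(t+1)$ depends only on the rounds before round~$t$. So it is known when $T_{t+1}$ is picked.

Let $\rho=\rho_0\rho_1\cdots$ be a run from $q_I$, split into finite runs, and let $\nu_t$ be the valuation after $\rho_0\cdots\rho_{t-1}$. We say that $\rho$ \emph{matches} the play if there is an $r$ such that $\tau_t$ $(N(t),r)$-describes $\rho_t$ for all~$t$. A player is \emph{honest} if, whenever owning a level~$j$ in a round~$t$, this player picks
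\begin{itemize}
\item the available counter $c$ with the least value $\nu_{t+1}(\hat c)$, breaking ties by a fixed order on~$C$, and
\item the set $X_{t,j}=\set{x\in K\mid\nu_{t+1}(x)\ge N_j(t)}$.
\end{itemize}

\begin{lemma}
\label{lem_verdict}
If $\rho$ matches a play whose loser is honest, then the verdict is the set of counters in $C$ that are bounded in~$\rho$. In particular, $\rho$ is accepting if and only if Player~$O$ wins the play.
\end{lemma}

\begin{proof}
Give step $t$ of a path the weight $M(\rho_t)[x_t,x_{t+1}]$. For every~$j$, the $j$-paths are exactly the sequences without a step of weight $-\infty$, and a step is positive exactly if its weight is. Also, $\nu_t(x)$ is the maximal weight of a $j$-path that ends in $x$ at time~$t$.

A path ending in $\hat c$ can be prolonged by staying in~$\hat c$. Hence, if level~$j$ satisfies (S1), then $\mu_j$ is bounded if (S2) holds for some~$t_0$, and tends to infinity otherwise.

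Let $\set{c_1,\ldots,c_m}$ be the verdict, so $\mu_1,\ldots,\mu_m$ are bounded. Let $j\le m$. By~(\ref{eq_scale}), $N_j(t)$ has an upper bound~$N^*$. Consider a $j$-path ending in~$\hat c_j$. Its steps before $t_0$ have bounded total weight. The later steps are not flagged by~(S2). So at most $B$ of them are positive by~(S3), and each has weight at most $(N^*)^r$. Thus, $c_j$ is bounded.

Now assume that some counter in $C\setminus\set{c_1,\ldots,c_m}$ is bounded. We show that level $j=m+1$ is settled, which contradicts the choice of~$m$. From some round on, the first $m$ counters picked are $c_1,\ldots,c_m$. By the definition of ownership, level~$j$ is then owned by the loser of the play, who is honest.

The value $\nu_t(\hat c)$ is eventually constant if $c$ is bounded, and tends to infinity otherwise. So the loser eventually always picks the same bounded counter~$c_j$. This is~(S1).

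Suppose that (S2) fails for every~$t_0$. Then $\mu_j(t)$, and hence $N_j(t)$, tends to infinity. For arbitrarily large~$t$, some $j$-path ending in $\hat c_j$ has a flagged step~$t$. We have $\nu_{t+1}(x_{t+1})\ge N_j(t)$, either because the entry of this step is~$\infty$ or by honesty. The remainder of the path shows that $\hat c_j$ reaches a value of at least~$N_j(t)$. This contradicts the boundedness of~$c_j$.

So (S2) holds, and $N_j(t)$ has an upper bound~$N^*$. Consider a finite $j$-path without flagged steps whose last step~$t$ is late enough for level $j$ to be owned by the loser. Its weight is at most $\nu_{t+1}(x_{t+1})<N_j(t)\le N^*$, so it has fewer than $N^*$ positive steps. The paths that end earlier have bounded length. This gives~(S3).
\qed
\end{proof}

The winner of the abstract game can therefore win the delay game by simulating an honest opponent.

\begin{lemma}
\label{lem_unbounded}
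Let $r$ be as in Lemma~\ref{lem_summaries}.
\begin{enumerate}
\item\label{it_O} If Player~$O$ wins $\game(\Tinf)$, then she wins $\delaygame{L(\aut)}$ for every unbounded $f$ with $f(0)\ge2\kappa^r$.
\item\label{it_I} If Player~$I$ wins $\game(\Tinf)$, then he wins $\delaygame{L(\aut)}$ for every~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, the input is split into blocks $u_0,u_1,\ldots$, and $i_t=|u_0\cdots u_{t-1}|$ is the first position of~$u_t$. The run of $\aut$ is split accordingly into $\rho_0\rho_1\cdots$.

\ref{it_O}. Player~$O$ uses the block lengths $|u_0|=\lfloor\lambda(0)/2\rfloor$ and $|u_{t+1}|=\lfloor\lambda(i_t)/2\rfloor$. They are non-decreasing, at least~$\kappa^r$, and tend to infinity. Hence, the numbers $\gamma_t=\lfloor|u_t|^{1/r}\rfloor$ are caps, and $|u_t|\ge N_k(t)^r$. As $|u_t|+|u_{t+1}|\le\lambda(i_t)$, she knows $u_t$ and $u_{t+1}$ in round~$i_t$ of the delay game.

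At that moment, she simulates round~$t$ of $\game(\Tinf)$, following her winning strategy. On behalf of Player~$I$, she picks a set $T_{t+1}\in\Tinf$ that $(N(t+1),r)$-summarizes $u_{t+1}$, which exists by Lemma~\ref{lem_summaries}.\ref{it_complete}. The initial set $T_0$ is obtained from $u_0$ in the same way. Her strategy answers with some $\tau_t\in T_t$, which $(N(t),r)$-describes a run $\rho_t$ over $u_t$ from $q_t$ to~$q_{t+1}$. She plays the output letters of $\rho_t$ in the rounds $i_t,\ldots,i_{t+1}-1$. In the third phase, she lets Player~$I$ be honest.

She wins the simulated play, and $\rho_0\rho_1\cdots$ matches it. By Lemma~\ref{lem_verdict}, this run is accepting.

\ref{it_I}. Player~$I$ uses the caps $\gamma_t=\infty$ and follows his winning strategy in a simulated play. He chooses a word $u_0$ that is $(N(0),r)$-summarized by~$T_0$. At the beginning of round~$i_t$, the simulated rounds before round~$t$ are complete, and his strategy supplies~$T_{t+1}$. By Lemma~\ref{lem_summaries}.\ref{it_sound}, he can choose a word $u_{t+1}$ of length at least $F(i_{t+1})$ that is $(N(t+1),r)$-summarized by~$T_{t+1}$.

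The word $u_0\cdots u_{t+1}$ provides his moves up to round $i_{t+1}-1$. After that round, Player~$O$ has answered~$u_t$, which determines a run $\rho_t$ over $u_t$ from~$q_t$. On her behalf, he picks a profile $\tau_t\in T_t$ that $(N(t),r)$-describes~$\rho_t$, and he lets her be honest in the third phase. By Lemma~\ref{lem_verdict}, the run $\rho_0\rho_1\cdots$ is rejecting.
\qed
\end{proof}

\begin{lemma}
\label{lem_bounded}
Player~$O$ wins $\game(\Tcon)$ if and only if she wins $\delaygame{L(\aut)}$ for some constant~$f$. She wins $\game_0$ if and only if she wins the delay-free game.
\end{lemma}

\begin{proof}
The abstract games are determined by Lemma~\ref{lem_solve}. We use the two simulations above with $\gamma_t=\infty$ and with blocks satisfying $T(u_t)=T_t$.

If Player~$O$ wins $\game(\Tcon)$, she uses blocks of length $|\Tall|+1$, for which $f(0)=2|\Tall|+2$ suffices. If Player~$I$ wins it and $f$ is constant, he fixes for each $T\in\Tcon$ one block $u$ with $T(u)=T$ and $|u|\ge f(0)$. These blocks are long enough, as $F(i_{t+1}-1)<i_{t+1}+f(0)$. For~$\game_0$, the blocks are single letters, and round~$t$ of one game is simulated in round~$t$ of the other.

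In all cases, the block lengths are bounded. So Lemma~\ref{lem_constant} provides a single $r$ for all blocks, and Lemma~\ref{lem_verdict} applies.
\qed
\end{proof}

It remains to put the pieces together.

\begin{proof}[of Theorem~\ref{thm_main}]
By Lemmas~\ref{lem_solve}, \ref{lem_unbounded}, and~\ref{lem_bounded}, it suffices to solve $\game(\Tinf)$, $\game(\Tcon)$, and~$\game_0$. There are $n^2\cdot4^{k(2k+1)^2}$ profiles, and hence $2^{n^2\cdot2^{O(k^3)}}$ sets of profiles. In time polynomial in this number and in~$|\aut|$, we compute $\Tall$ and $\Tinf$ by saturation. The family $\Tcon$ consists of the sets reachable from a cycle in the graph with the edges $T(u)\to T(u)T(a)$, so it is computable within the same time. Lemma~\ref{lem_solve} now gives the stated bounds.
\qed
\end{proof}

The strategy in Lemma~\ref{lem_unbounded}.\ref{it_O} is computable if $f$ is, since the summaries and runs it needs can be found by exhaustive search. We obtain the following.

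\begin{corollary}
It is decidable whether a max-regular relation is uniformized by a continuous function $\SigmaI^\omega\to\SigmaO^\omega$. If it is, then it is uniformized by a computable function, and a program for this function can be constructed.
\end{corollary}


\section{Exponential Initial Lookahead Suffices}
\label{sec_lookahead}

The initial lookahead in Lemma~\ref{lem_unbounded} is very large. However, an unbounded delay function eventually provides any amount of lookahead. Until then, Player~$O$ can ignore the counters and only has to control the state.

\begin{theorem}
\label{thm_lookahead}
\begin{enumerate}
\item\label{it_initial} Let $\aut$ have $n$ states. If Player~$O$ wins $\delaygame{L(\aut)}$ for some~$f$, then she wins it for every unbounded $f$ with $f(0)\ge2^{n^2+1}$.
\item\label{it_fixed} For every computable delay function~$f$, it is decidable, given~$\aut$, whether Player~$O$ wins $\delaygame{L(\aut)}$.
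\end{enumerate}
\end{theorem}

A \emph{selector} for a non-empty set $P\subseteq Q$ is a continuous map that assigns to every $\alpha\in\SigmaI^\omega$ a pair $(p,\beta)\in P\times\SigmaO^\omega$ such that the run on $\binom{\alpha}{\beta}$ from $p$ is accepting. We call $P$ \emph{good} if it has a selector.

Let $\aut_P$ be the max-automaton with output alphabet $\SigmaO\times P$ that simulates $\aut$ from the state named in the first output letter and ignores the states named later. Then $P$ is good if and only if Player~$O$ wins $\delaygame{L(\aut_P)}$ for some~$f$. So goodness is decidable. By Lemmas~\ref{lem_solve} and~\ref{lem_unbounded}, there is a number $D$ such that, for every good~$P$, she wins this game for all unbounded $f$ with $f(0)\ge D$.

For $w\in\SigmaI^*$, let $R(w)\subseteq Q\times Q$ contain the pairs of states connected by a run over~$w$; for the empty word, it is the identity. Write $pR(w)$ for the set of states related to~$p$, and put $d=2^{n^2}$.

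Given $\alpha\in\SigmaI^\omega$ and $i\in\nats$, let $uvv'$ be the shortest prefix of $\alpha$ with $|u|=i$, $v'$ non-empty, and $R(vv')=R(v)$. By the pigeonhole principle, $|vv'|\le d$. Define $\alpha^{(i)}=uv(v')^\omega$. Each letter of $\alpha^{(i)}$ is determined by the letters of $\alpha$ up to the same position.

\begin{lemma}
\label{lem_good}
Consider the run that some selector chooses for $\alpha^{(i)}$, and let $q$ be its state after $i$ letters. Then $qR(w)$ is good, where $w=\alpha(i)\cdots\alpha(i+d-1)$. In particular, if $P$ is good and $|w|=d$, then $pR(w)$ is good for some $p\in P$.
\end{lemma}

\begin{proof}
Write $w=vv'v''$. By continuity, there is an $m$ such that the chosen run is in state $q$ after $i$ letters for all inputs beginning with $uv(v')^m$. The word $w'=v(v')^mv''$ satisfies $R(w')=R(w)$. Map each $\alpha'$ to the state that the run chosen for $uw'\alpha'$ reaches after~$uw'$, together with the remaining output. This is a selector for $qR(w)$. The second claim is the case $i=0$.
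\qed
\end{proof}

\begin{lemma}
\label{lem_finite}
Let $f$ be unbounded and $\lambda(i)\ge2d$. Player~$O$ wins $\delaygame{L(\aut)}$ if and only if she can play the first $i$ rounds so as to guarantee that $qR(w)$ is good, where $q$ is the state of $\aut$ after $i$ letters and $w=\alpha(i)\cdots\alpha(i+d-1)$.
\end{lemma}

\begin{proof}
A winning strategy induces a selector for $\set{q_I}$. Player~$O$ can apply this strategy to $\alpha^{(i)}$ instead of the actual input~$\alpha$, as she always knows equally long prefixes of both words. Then $qR(w)$ is good by Lemma~\ref{lem_good}.

For the converse, let $w_t$ be the input block of length $d$ that starts at position $i_t=i+td$, and let $p_0=q$. Player~$O$ maintains the invariant that $\aut$ is in a state $p_t$ after $i_t$ letters for which $P_{t+1}=p_tR(w_t)$ is good. In round~$i_t$, she knows $w_t$ and $w_{t+1}$. By Lemma~\ref{lem_good}, she can choose $p_{t+1}\in P_{t+1}$ such that $p_{t+1}R(w_{t+1})$ is good. She answers $w_t$ so that $\aut$ moves from $p_t$ to~$p_{t+1}$.

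At the first $t$ with $\lambda(i_t)\ge d+D$, she proceeds differently. Define the unbounded delay function $f'$ by $f'(0)=D$ and $f'(j)=f(i_{t+1}+j)$ for $j>0$. She applies a winning strategy for $\Gamma\!_{f'}(L(\aut_{P_{t+1}}))$ to the input starting at position~$i_{t+1}$. Its first move depends on $D$ letters, which she knows in round~$i_t$, and it names a state in~$P_{t+1}$. She answers $w_t$ so that $\aut$ reaches this state. From round $i_{t+1}$ on, she copies the outputs of the strategy. By the choice of~$f'$, she always knows enough input to do so. The resulting run has an accepting suffix and is therefore accepting.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm_lookahead}]
\ref{it_initial}. The set $\set{q_I}$ is good. By Lemma~\ref{lem_good}, so is $q_IR(w)$ for every $w$ of length~$d$. Apply Lemma~\ref{lem_finite} with $i=0$.

\ref{it_fixed}. If $f$ is unbounded, compute the good sets and an $i$ with $\lambda(i)\ge 2d$, and solve the game of finite duration in Lemma~\ref{lem_finite}. If $f$ is bounded, then $\delaygame{L(\aut)}$ is equivalent to a delay-free game whose input letters are words of length $\max_if(i)$. Its automaton counts the rounds up to the last one with $f(i)>1$, uses the first $f(i)$ letters of the $i$-th input, and keeps the boundedly many unprocessed letters in its state. Theorem~\ref{thm_main} applies to this game.
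\qed
\end{proof}


\section{Matching Lower Bounds}
\label{sec_lower}

Two lower bounds are inherited from Klein and Zimmermann~\cite{KZ16}. First, for deterministic safety automata, it is \exptime-hard to decide whether Player~$O$ wins for some (equivalently, some constant) delay function. Second, there are deterministic reachability automata with $O(n)$ states for which she wins with some~$f$, but with no $f$ satisfying $f(0)\le2^n$. Both kinds of automata can be turned into max-automata with one counter, which is incremented in a sink. Hence, the two problems in Theorem~\ref{thm_main} are \exptime-complete for every fixed~$k$, and the bound in Theorem~\ref{thm_lookahead}.\ref{it_initial} has to be exponential.

We now show that the counters account for one more exponential.

\begin{theorem}
\label{thm_lower}
The following holds already for max-automata with one state whose acceptance condition just requires one counter to be bounded.
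\begin{enumerate}
\item\label{it_hard} It is \twoexptime-hard to decide whether Player~$O$ wins for some delay function. The same is true for constant delay functions.
\item\label{it_large} For every $m\ge1$, there is an automaton of size polynomial in $m$ for which Player~$O$ wins with some constant~$f$, but with no constant $f$ satisfying $f(0)\le2^{2^m}$.
\item\label{it_free} Determining the winner of the delay-free game is \exptime-hard.
\end{enumerate}
\end{theorem}

The proof uses the maximum operation to perform a subset construction. Extend the input alphabet by a fresh letter~$\#$. A \emph{segment} of an outcome is an infix strictly between two consecutive positions with input~$\#$.

\begin{lemma}
\label{lem_segments}
Given a nondeterministic finite automaton~$\nfa$, one can construct in polynomial time a max-automaton of the form stated in Theorem~\ref{thm_lower} that accepts exactly the words in which only finitely many segments are accepted by~$\nfa$.
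\end{lemma}

\begin{proof}
We use a counter~$c$, which is required to be bounded, and a counter $x_p$ for each state $p$ of~$\nfa$. On a letter with input different from~$\#$, all $x_p$ are updated simultaneously: $x_p$ becomes the maximum of the $x_{p'}$ such that $\nfa$ has a transition from $p'$ to $p$ with this letter. The empty maximum is~$0$. On input~$\#$, we first execute
\[ c:=\max\bigl(c,\,1+\max\set{x_p\mid p\text{ is final}}\bigr), \]
and then set $x_p$ to $c$ if $p$ is initial, and to $0$ otherwise. With auxiliary counters, these updates are sequences of operations of polynomial length.

After the first~$\#$, we have $c\ge1$. Moreover, $x_p=c$ if $\nfa$ can reach $p$ on the word read since the last~$\#$, and $x_p=0$ otherwise. Hence, each later $\#$ increases $c$ exactly if it ends an accepted segment.
\qed
\end{proof}

In the following encoding, Player~$I$ may repeat configurations to wait for his opponent, and Player~$O$ uses her lookahead to point out errors. These devices are taken from~\cite{KZ16,KZ16b}.

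\begin{proof}[of Theorem~\ref{thm_lower}]
Alternating polynomial space equals \exptime, and alternating exponential space equals \twoexptime~\cite{CKS81}. We assume that our machines have marked symbols in the first and last tape cell, that all their computations reach a halting configuration, and that every configuration has two successors, numbered $0$ and~$1$. A halting configuration is its own successor. A symbol of the $b$-successor is determined by $b$ and the symbols in the same and the neighboring cells.

\ref{it_hard}. Let $\tm$ be an alternating machine with a \twoexptime-hard language. Consider an input for it on which it uses $2^m$ cells, where $m$ is polynomial in the length of this input. A \emph{cell} is written as an address of $m$ bits, least significant bit first, followed by a symbol. A \emph{row} is a tag from $\set{0,1,\mathsf{copy}}$ followed by a non-empty sequence of cells. The tag says whether the row is meant to be a successor or a copy of the previous one. A sequence of rows is \emph{well-formed} if
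\begin{itemize}
\item in each row, the first address is $0$, and the address $2^m-1$ occurs exactly in the last cell,
\item the first row has tag~$0$ and spells the initial configuration, up to the number of blanks, and
\item the accepting state occurs in the last row and in no other one.
\end{itemize}
A deterministic automaton of polynomial size checks this.

An \emph{address defect} is an address bit in a cell that is not the last of its row such that the corresponding bit of the next cell differs from the one of the incremented address. A \emph{symbol defect} is a pair of cells with equal addresses in consecutive rows such that the symbol of the second one is not the one prescribed by its tag, the first cell, and the neighbors of the first cell. A well-formed word without defects encodes a computation, with repetitions, that ends in an accepting configuration.

An output letter consists of a \emph{mark} bit and a \emph{choice} bit. The marks in a segment \emph{expose} a defect if there is exactly one mark and it is on an address defect, or if there are exactly two marks and they are on the first letters of the cells of a symbol defect. On well-formed inputs, a deterministic automaton of polynomial size can check all of this except for the equality of the two addresses. Inequality of the addresses can be verified by guessing a bit in which they differ. Hence, there is a nondeterministic automaton~$\nfa$ of polynomial size that accepts a segment if and only if
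\begin{description}
\item[(i)] its input is well-formed,
\item[(ii)] its marks do not expose a defect, and
\item[(iii)] whenever a row with a tag in $\set{0,1}$ contains a universal state, the next tag in $\set{0,1}$, if any, equals the choice bit at the last position of that row.
\end{description}
We apply Lemma~\ref{lem_segments} to~$\nfa$.

If $\tm$ accepts, then Player~$I$ wins for every~$f$. In each segment, he writes a computation without defects, resolving existential choices by an accepting strategy of~$\tm$. He copies each universal configuration until he has seen the relevant choice bit, and then obeys it. After the accepting configuration, he plays $\#$ and starts again. This produces infinitely many segments, all accepted by~$\nfa$.

If $\tm$ rejects, then Player~$O$ wins with the constant lookahead $2L$, where $L=1+2^m(m+1)$ is the length of a correct row. With her choice bits, she names a successor from which $\tm$ rejects, whenever there is one. With her marks, she exposes in each segment the first defect that is completely visible to her when she has to place its first mark.

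If a well-formed segment has a defect, then she does expose one. Indeed, address defects are always visible in time. In their absence, all rows have length~$L$, so symbol defects are visible in time as well. Thus, a segment accepted by $\nfa$ has no defect. By~(iii), $\tm$ rejects from each of its configurations, which contradicts~(i). So no segment is accepted. As \twoexptime\ is closed under complement, both problems are hard.

\ref{it_large}. Use the same encoding for a deterministic machine that counts in binary through all values of its $2^m$ cells and then accepts, and allow only the tag~$0$. Now there is exactly one well-formed word $w_m$ without defects, and $|w_m|\ge2^{2^m}$. Let $\nfa$ accept a segment if its input is $wb$ for a well-formed word~$w$ and a bit~$b$, the marks on $w$ do not expose a defect, and the first choice bit differs from~$b$.

With the constant lookahead $|w_m|+2L$, Player~$O$ exposes defects as before, and she starts a segment with the choice bit $b$ whenever its input begins with~$w_mb$. Then no segment is accepted. If $f$ is constant and $f(0)\le|w_m|$, then Player~$I$ repeatedly plays $\#w_mb$. He sees the first choice bit of the segment before he has to pick~$b$, and he picks the opposite bit. Then every segment is accepted.

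\ref{it_free}. Let $\tm$ use polynomial space and have an \exptime-hard language. This time, Player~$I$ plays letters from $\set{0,1,\#}$, and Player~$O$ writes the rows, without addresses and copies. In each segment, she has to write a prefix of a computation from the initial configuration, in which the tag after a universal configuration equals the input bit at the position of this tag. Let $\nfa$ accept the segments in which she violates this rule or writes the rejecting state. Rows have polynomial length, so an automaton of polynomial size can guess and verify a violation.

If $\tm$ accepts, then Player~$O$ follows an accepting strategy in every segment, and no segment is accepted by~$\nfa$. Otherwise, Player~$I$ follows a rejecting strategy. After finitely many rounds, a violation or the rejecting state appears. He then plays $\#$ and starts again.
\qed
\end{proof}


\section{Conclusion}
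\label{sec_conc}

We have shown that max-regular delay games can be solved with respect to arbitrary delay functions, so the existence of a continuous uniformization is decidable for WMSO$+$U relations. Although unbounded lookahead lets Player~$O$ win more games than constant lookahead, both decision problems are \twoexptime-complete. Without lookahead, the problem is \exptime-complete. All three algorithms are reductions to finite parity games and do not rely on a logic over infinite trees.

The two kinds of lookahead differ in how much is needed at the start. For constant lookahead, the doubly-exponential upper bound of~\cite{Zim15} is matched by Theorem~\ref{thm_lower}. For unbounded lookahead, an exponential initial amount is necessary and sufficient, however slowly the lookahead grows afterwards.

These bounds are tight up to a polynomial in the topmost exponent. We leave the exact exponents open. In particular, the optimal initial lookahead for unbounded delay functions lies between $2^{\Omega(n)}$ and $2^{n^2+1}$.


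\begin{thebibliography}{99}

\bibitem{Boj11}
Boja\'nczyk, M.: Weak MSO with the unbounding quantifier. Theory Comput. Syst. 48(3), 554--576 (2011)

\bibitem{Boj14}
Boja\'nczyk, M.: Weak MSO+U with path quantifiers over infinite trees. In: ICALP 2014. arXiv:1404.7278

\bibitem{Boj15}
Boja\'nczyk, M.: Star height via games. In: LICS 2015. arXiv:1708.03603

\bibitem{BPT16}
Boja\'nczyk, M., Parys, P., Toru\'nczyk, S.: The MSO+U theory of $(\nats,<)$ is undecidable. In: STACS 2016

\bibitem{BL69}
B\"uchi, J.R., Landweber, L.H.: Solving sequential conditions by finite-state strategies. Trans. Amer. Math. Soc. 138, 295--311 (1969)

\bibitem{CKS81}
Chandra, A.K., Kozen, D., Stockmeyer, L.J.: Alternation. J. ACM 28(1), 114--133 (1981)

\bibitem{Col13b}
Colcombet, T.: Magnitude monadic logic over words and the use of relative internal set theory. In: LICS 2013

\bibitem{Col13}
Colcombet, T.: Regular cost functions, part I: Logic and algebra over words. Log. Methods Comput. Sci. 9(3:3) (2013)

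\bibitem{FZ14}
Fijalkow, N., Zimmermann, M.: Parity and Streett games with costs. Log. Methods Comput. Sci. 10(2) (2014)

\bibitem{FLZ11}
Fridman, W., L\"oding, C., Zimmermann, M.: Degrees of lookahead in context-free infinite games. In: CSL 2011

\bibitem{GTW02}
Gr\"adel, E., Thomas, W., Wilke, T. (eds.): Automata, Logics, and Infinite Games. LNCS, vol. 2500. Springer (2002)

\bibitem{HKT12}
Holtmann, M., Kaiser, {\L}., Thomas, W.: Degrees of lookahead in regular infinite games. Log. Methods Comput. Sci. 8(3) (2012)

\bibitem{HL72}
Hosch, F.A., Landweber, L.H.: Finite delay solutions for sequential conditions. In: ICALP 1972

\bibitem{KZ16}
Klein, F., Zimmermann, M.: How much lookahead is needed to win infinite games? Log. Methods Comput. Sci. 12(3:4) (2016). arXiv:1412.3701

\bibitem{KZ16b}
Klein, F., Zimmermann, M.: Prompt delay. In: FSTTCS 2016. arXiv:1602.05045

\bibitem{KPV09}
Kupferman, O., Piterman, N., Vardi, M.Y.: From liveness to promptness. Formal Methods Syst. Des. 34(2), 83--103 (2009)

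\bibitem{Leu91}
Leung, H.: Limitedness theorem on finite automata with distance functions: An algebraic proof. Theor. Comput. Sci. 81(1), 137--145 (1991)

\bibitem{Pit07}
Piterman, N.: From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3(3) (2007)

\bibitem{Sim90}
Simon, I.: Factorization forests of finite height. Theor. Comput. Sci. 72(1), 65--94 (1990)

\bibitem{Sim94}
Simon, I.: On semigroups of matrices over the tropical semiring. RAIRO Theor. Informatics Appl. 28(3--4), 277--294 (1994)

\bibitem{WZ22}
Winter, S., Zimmermann, M.: Weak Muller conditions make delay games hard. arXiv:2203.03404 (2022)

\bibitem{Zie98}
Zielonka, W.: Infinite games on finitely coloured graphs with applications to automata on infinite trees. Theor. Comput. Sci. 200(1--2), 135--183 (1998)

\bibitem{Zim15}
Zimmermann, M.: Delay games with WMSO+U winning conditions. arXiv:1412.3978 (2014). Short version in: CSR 2015

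\bibitem{Zim15b}
Zimmermann, M.: Unbounded lookahead in WMSO+U games. arXiv:1509.07495 (2015)

\bibitem{Zim16}
Zimmermann, M.: Delay games with WMSO+U winning conditions. RAIRO Theor. Informatics Appl. 50(2), 145--165 (2016)

\end{thebibliography}

\end{document}
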